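# A dynamical Griffiths inequality and monotonicity of relaxation times for Ising ferromagnets

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider heat-bath Glauber dynamics for the zero-field ferromagnetic Ising model on a finite graph and study how its speed depends on the couplings. We prove that, on every graph, the integrated autocorrelation of any nonnegative linear combination of spins is nondecreasing in each coupling. We deduce that the dynamical exponent of the regular tree is monotone in the temperature, which solves a problem of Berger, Kenyon, Mossel and Peres. We also show that on any graph with $n$ vertices, weakening or deleting any collection of edges increases the relaxation time by a factor of at most $n$. Hence polynomial mixing is inherited by all higher temperatures and all subgraphs. The proofs rest on a positive-temperature map that resembles the reduction algorithm of Nardi, Zocca and Borst.

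**Keywords:** Ising model; Glauber dynamics; relaxation times; correlation inequalities; monotonicity; trees.

## 1 Introduction

**Glauber dynamics for the Ising ferromagnet.** In the Ising ferromagnet each vertex of a finite graph carries a spin $\pm1$, and each edge has a coupling that rewards agreement of its endpoints. Glauber dynamics resamples one spin at a time given all the others. It is both a model of relaxation to equilibrium and a sampling algorithm. By Griffiths' inequality [4], equilibrium correlations increase with the couplings. One expects, likewise, that stronger couplings make the dynamics slower.

**The monotonicity problem.** Peres conjectured that on every graph the relaxation time is nondecreasing in each coupling; see [10, Conjecture 2] and the open problems in [8]. Nacu [10] proved this for cycles, where the generator preserves linear functions. Kargin [7] proved monotonicity in the temperature for the complete graph with equal couplings. Shirai [12] showed that a natural related statement is false: the mean spin at a fixed time, started from the all-plus state, need not increase with the couplings.

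Berger, Kenyon, Mossel and Peres [2] singled out one case. They proved that on the $b$-ary tree with $n$ vertices the relaxation time at inverse temperature $\beta$ is $n^{z_b(\beta)+o(1)}$, and they asked for a proof that $z_b$ is monotone [2, Section 6]. For general graphs we know of no published proof even that polynomial mixing at one temperature implies polynomial mixing at higher ones.

**Results for general graphs.** We exhibit two dynamical quantities that are exactly monotone on every graph. The first is the Laplace transform of the autocorrelation of a weighted magnetization. The second is a bottleneck constant lying between the relaxation time and $n$ times the relaxation time. It gives Peres' inequality up to a factor $n$, uniformly in the graph and the couplings. We do not prove the conjecture with factor one.

**Results for trees.** On trees with bounded couplings we reduce the loss from $n$ to $O(\log n)$. This solves the problem of [2] in full.

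## 2 Overview and main results

In this section we define the dynamics, state the three main theorems and describe the method.

### 2.1 Heat-bath dynamics

Let $V$ be a set of $n$ vertices and let $J=(J_{uv})$ be nonnegative couplings indexed by unordered pairs. The underlying graph consists of the pairs with $J_{uv}>0$. The Gibbs measure on $\mathcal X=\{-1,+1\}^V$ is
$$\mu(\sigma)=\mu_J(\sigma)\propto\exp\Big(\sum_{\{u,v\}}J_{uv}\sigma_u\sigma_v\Big).$$
We write $\mu(f)$ for expectations and $\langle f,g\rangle=\mu(fg)$. Configurations and couplings are ordered coordinatewise, and "increasing" is meant in the weak sense.

Let $\sigma^{A,\pm}$ be $\sigma$ with all spins in $A\subseteq V$ set to $\pm1$, and let $\nabla_vf(\sigma)=f(\sigma^{v,+})-f(\sigma^{v,-})$. The conditional probability of a plus spin at $v$ is
$$p_v(\sigma)=\Big(1+e^{-2\sum_{u\neq v}J_{uv}\sigma_u}\Big)^{-1}.$$
It is increasing in $\sigma$ and does not depend on $\sigma_v$. Put $q_v=1-p_v$ and $E_vf=p_vf(\sigma^{v,+})+q_vf(\sigma^{v,-})$.

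The dynamics has generator $L=\sum_v(E_v-I)$, semigroup $P_t=e^{tL}$ and Dirichlet form
$$\mathcal E(f,g)=-\langle f,Lg\rangle=\sum_v\mu(p_vq_v\,\nabla_vf\,\nabla_vg).$$
In particular, $\mathcal E(f,f)=\sum_v\mu((f-E_vf)^2)$. The *relaxation time* $t_{\rm rel}(J)$ is the smallest constant such that $\mathrm{Var}_\mu(f)\le t_{\rm rel}(J)\,\mathcal E(f,f)$ for all $f$. We also set
$$\bar d_J(t)=\max_{\sigma,\sigma'}\|P_t(\sigma,\cdot)-P_t(\sigma',\cdot)\|_{\rm TV}.$$

We use three standard facts [8].

- Increasing functions are nonnegatively correlated under $\mu$ (the FKG inequality).
- The chains started from all initial states admit an order-preserving coupling, so $P_t$ maps increasing functions to increasing functions.
- $\bar d_J(t)\ge e^{-t/t_{\rm rel}(J)}$.

For $h\in[0,\infty)^V$ let $M_h(\sigma)=\frac12\sum_vh_v\sigma_v$. Then $\mu(M_h)=0$ and $\nabla_vM_h=h_v$.

### 2.2 Main results and proof outline

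Our first result is a dynamical form of Griffiths' inequality.

**Theorem 2.1 (Dynamical Griffiths inequality).** *For every $h\in[0,\infty)^V$ and $\kappa\ge0$, the quantity*
$$C_J(h,\kappa)=\int_0^\infty e^{-\kappa t}\langle M_h,P_tM_h\rangle\,dt$$
*is nondecreasing in each coupling.*

For $h\in(0,\infty)^V$ define the *bottleneck constant*
$$K_h(J)=\sup\Big\{\frac{\langle M_h,u\rangle}{\mathcal E(M_h,u)}:\ u\text{ increasing and nonconstant}\Big\}.$$
This is the spin analogue of the constant in the monotone edge-count Poincaré inequality, which Feng, Guo and Zhang [5] use to bound the mixing time of random-cluster dynamics.

**Theorem 2.2 (Comparison on general graphs).** *The constant $K_h(J)$ is nondecreasing in each coupling. It satisfies $t_{\rm rel}(J)\le K_h(J)$, and $K_{\mathbf 1}(J)\le n\,t_{\rm rel}(J)$ for unit weights. Moreover, whenever $J\le J'$,*
$$t_{\rm rel}(J)\le n\,t_{\rm rel}(J')\qquad\text{and}\qquad\bar d_J(t)\le n\exp\Big(-\frac{t}{n\,t_{\rm rel}(J')}\Big).$$

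Thus, for any sequence of graphs with uniform coupling $\beta$, the values of $\beta$ at which mixing is polynomial form an interval starting at $0$. Every exponential rate $\limsup a_n^{-1}\log t_{\rm rel}$ with $a_n/\log n\to\infty$ is also nondecreasing in $\beta$.

If some $M_h$ with positive weights is an eigenfunction for $J'$, then $K_h(J')\le t_{\rm rel}(J')$ and the factor $n$ disappears. This recovers the theorem of [10].

On trees the relaxation time is polynomial in $n$, so a finer comparison is needed. Define
$$T(J)=\max_{v\in V}\int_0^\infty\langle\sigma_v,P_t\sigma_v\rangle\,dt.$$

**Theorem 2.3 (Trees).** *Suppose that $J$ is supported on the edges of a tree and that all its entries are at most $\beta$. Put $c_{\beta,n}=2e^{30\beta}(1+\log_2n)$. Then:*

1. $T(J)\le t_{\rm rel}(J)\le c_{\beta,n}\,T(J)$;
2. $t_{\rm rel}(J)\le c_{\beta,n}\,t_{\rm rel}(J')$ *for every* $J'\ge J$;
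3. *for every $b\ge2$, the dynamical exponent $z_b(\beta)$ of the $b$-ary tree is nondecreasing in $\beta$.*

The method resembles the *reduction algorithm* that Nardi, Zocca and Borst [11] devised for the hard-core model on grids. That algorithm imposes one fixed sweep on an arbitrary configuration and changes sites in only one direction: even particles are removed and odd ones are added. In the natural partial order, it takes the maximum of a reference path and a fixed configuration. The cost of the resulting path is controlled by that of the reference path. This bounds the depths of all wells, and hence the mixing time, without any description of the critical configurations.

We use a similar superposition to compare configurations in which a given edge is satisfied with those in which it is violated. At positive temperature the superposed droplet must preserve probabilities exactly, so we take it to be a cluster of the two-replica representation of Chayes, Machta and Redner [3]. There is one such droplet at each end of the edge. We choose between them by a minimum or a maximum, as in two-point rearrangement [1].

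The droplet now depends on the configuration, and a single spin flip can change it a great deal. The key point is that it always changes in one direction. These changes cost nothing in a variational problem that charges only upward increments, of the kind familiar from monotonicity testing [6]. We show that both $C_J$ and $K_h$ are values of such one-sided problems.

Section 3 defines the reduction map and states its properties. Section 4 proves them and derives Theorems 2.1 and 2.2. Section 5 treats trees, and Section 6 concludes.

## 3 A reduction map at positive temperature

Fix distinct vertices $x,y$ and let $Q=\{\sigma:\sigma_x\ne\sigma_y\}$. Raising $J_{xy}$ leaves the conditional laws on $Q$ and $Q^c$ unchanged and lowers the probability of $Q$. Hence, if $\mu'$ is obtained from $\mu$ by raising $J_{xy}$, then for every function $X$
$$\mu(X\mid Q)\le\mu(X)\quad\Longrightarrow\quad\mu'(X)\ge\mu(X).\tag{1}$$
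The reduction map is a tool for verifying the left-hand side.

### 3.1 Definition

Let $\tau$ have law $\mu(\cdot\mid Q)$. Independently, let $\omega$ be a random set of pairs containing each pair $e$ independently with probability $1-e^{-4J_e}$.

Given $\sigma\in\mathcal X$, call $\{u,v\}\in\omega$ *active* if $\sigma_u=\sigma_v$ and $\tau_u=\tau_v$. Let $A=A(\sigma)$ and $B=B(\sigma)$ be the components of $x$ and $y$ in the graph of active pairs. They are disjoint because $\tau_x\ne\tau_y$. For $u:\mathcal X\to\mathbb R$ define the random function
$$Ru(\sigma)=\begin{cases}\min\{u(\sigma^{A,+}),u(\sigma^{B,+})\}&\text{if }\sigma_x=\sigma_y=-1,\\ u(\sigma)&\text{if }\sigma\in Q,\\ \max\{u(\sigma^{A,-}),u(\sigma^{B,-})\}&\text{if }\sigma_x=\sigma_y=+1.\end{cases}$$
Thus $Ru$ is defined on all of $\mathcal X$ but uses only the values of $u$ on $Q$. We write $\mathbb E$ for expectation over $(\tau,\omega)$.

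### 3.2 Properties

The first lemma expresses the preservation of probabilities.

**Lemma 3.1 (Quadruples).** *There is a random triple $(A,B,\zeta)$, consisting of disjoint sets $A\ni x$, $B\ni y$ and a configuration $\zeta$ on $V\setminus(A\cup B)$, with the following properties. Let $\sigma^{ab}$ equal $a$ on $A$, $b$ on $B$ and $\zeta$ elsewhere.*

1. *A fair choice between $\sigma^{+-}$ and $\sigma^{-+}$ has law $\mu(\cdot\mid Q)$.*
2. *If $\sigma$ has law $\mu(\cdot\mid Q^c)$ and is independent of $(\tau,\omega)$, then $(\sigma,A(\sigma),B(\sigma))$ has the law of a fair choice between $(\sigma^{--},A,B)$ and $(\sigma^{++},A,B)$.*

The second lemma says that changes of the droplets can only push the function down.

**Lemma 3.2 (One-sidedness).** *If $g$ is increasing and does not depend on $\sigma_v$, then $\nabla_v(Rg)\le0$.*

Given an increasing function $u$, we call $g$ a *$v$-midpoint* of $u$ if $g$ is increasing, does not depend on $\sigma_v$, and satisfies $u(\sigma^{v,-})\le g(\sigma)\le u(\sigma^{v,+})$. A midpoint lets us split the cost of a flip at $v$ between the two configurations involved.

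**Proposition 3.3 (Reduction inequalities).** *Let $u$ be increasing and $h\in[0,\infty)^V$. Then:*

1. $\mathbb E\,\mu((Ru)^2)=\mu(u^2\mid Q)$;
2. $\mathbb E\,\mu(M_h\,Ru)\ge\mu(M_hu\mid Q)$;
3. *if $g$ is a $v$-midpoint of $u$ and $\varphi_+,\varphi_-:\mathbb R\to\mathbb R$ are convex and nondecreasing, then*
$$\mathbb E\,\mu\Big(\varphi_{\sigma_v}\big(\sigma_v(Ru-Rg)\big)\Big)\le\mu\Big(\varphi_{\sigma_v}\big(\sigma_v(u-g)\big)\,\Big|\,Q\Big).$$

The function $Ru$ need not be increasing, so it cannot be inserted in the definition of $K_h$. The next proposition removes this obstacle. Put
$$\mathcal B(F)=\sum_vh_v\,\mu\big(p_vq_v(\nabla_vF)^+\big),$$
so that $\mathcal B(u)=\mathcal E(M_h,u)$ for increasing $u$.

**Proposition 3.4 (One-sided bottleneck inequality).** *For $h\in(0,\infty)^V$ and every $F:\mathcal X\to\mathbb R$,*
$$\langle M_h,F\rangle\le K_h(J)\,\mathcal B(F).$$

## 4 Proof of results for general graphs

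### 4.1 Proof of Lemma 3.1

In this proof let $\sigma,\tau$ be independent with law $\mu$, let $\omega$ be independent of both, and let $\eta$ be the set of active pairs. The probability of $(\sigma,\tau,\eta)$ is proportional to $\prod_ew_e$, where for $e=\{u,v\}$
$$w_e=\begin{cases}(e^{2J_e}-e^{-2J_e})\,\mathbf 1\{\sigma_u=\sigma_v,\ \tau_u=\tau_v\}&\text{if }e\in\eta,\\ e^{-2J_e}&\text{if }e\notin\eta\text{ and }\sigma_u\tau_u=\sigma_v\tau_v,\\ 1&\text{if }e\notin\eta\text{ and }\sigma_u\tau_u\ne\sigma_v\tau_v.\end{cases}$$
Reversing both $\sigma$ and $\tau$ on a component of $\eta$ preserves every product $\sigma_v\tau_v$ and every factor $w_e$.

Condition on the event $\{\sigma_x\tau_x\ne\sigma_y\tau_y\}$. This event is invariant under these reversals, and it says that exactly one of $\sigma,\tau$ lies in $Q$. On it, the components $A\ni x$ and $B\ni y$ are distinct. Let $\zeta$ be the restriction of $\sigma$ to $V\setminus(A\cup B)$.

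By the invariance, $(\sigma_x,\sigma_y)$ is uniform on $\{\pm1\}^2$ and independent of $(A,B,\zeta)$. Conditioning further on $\sigma\in Q$ gives $\sigma$ the law $\mu(\cdot\mid Q)$, which proves part 1. Conditioning instead on $\sigma\notin Q$ gives $(\sigma,\tau)$ the law $\mu(\cdot\mid Q^c)\otimes\mu(\cdot\mid Q)$, with $\omega$ still independent. This proves part 2. $\square$

### 4.2 Proof of Lemma 3.2

Let $\sigma_v=-1$ and $\sigma'=\sigma^{v,+}$. We must show that $Rg(\sigma')\le Rg(\sigma)$.

Since $g$ is increasing, we have $Rg\ge g$ where $\sigma_x=\sigma_y=-1$, $Rg=g$ on $Q$, and $Rg\le g$ where $\sigma_x=\sigma_y=+1$. As $g(\sigma)=g(\sigma')$, this settles the case $v\in\{x,y\}$.

Now let $v\notin\{x,y\}$. If $\sigma\in Q$, equality holds.

If $\sigma_x=\sigma_y=-1$, an active path from $x$ in $\sigma'$ consists of minus sites. It therefore avoids $v$ and is also active in $\sigma$. So $A(\sigma')\subseteq A(\sigma)$, and
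$$g\big((\sigma')^{A(\sigma'),+}\big)=g\big(\sigma^{A(\sigma'),+}\big)\le g\big(\sigma^{A(\sigma),+}\big).$$

If $\sigma_x=\sigma_y=+1$, the same reasoning gives $A(\sigma)\subseteq A(\sigma')$, and
$$g\big((\sigma')^{A(\sigma'),-}\big)=g\big(\sigma^{A(\sigma'),-}\big)\le g\big(\sigma^{A(\sigma),-}\big).$$
Both inequalities also hold with $B$ in place of $A$. Taking the minimum, respectively the maximum, concludes the proof. $\square$

### 4.3 Proof of Proposition 3.3

Each left-hand side is a convex combination of a conditional expectation on $Q$ and one on $Q^c$. The first equals the right-hand side, because $R$ changes nothing on $Q$. For the second we use Lemma 3.1. It suffices to fix a quadruple and compare the sum of the left integrand over $\sigma^{--},\sigma^{++}$ with the sum of the right integrand over $\sigma^{+-},\sigma^{-+}$.

Put $u_1=u(\sigma^{+-})$ and $u_2=u(\sigma^{-+})$, and define $g_1,g_2$ likewise. Then $Ru$ takes the value $u_1\wedge u_2$ at $\sigma^{--}$ and $u_1\vee u_2$ at $\sigma^{++}$. Part 1 follows.

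For part 2, write $M_h(\sigma^{ab})=m_0+am_1+bm_2$ with $m_1,m_2\ge0$. The two sums are
$$m_0(u_1+u_2)+(m_1+m_2)|u_1-u_2|\quad\text{and}\quad m_0(u_1+u_2)+(m_1-m_2)(u_1-u_2),$$
and the first is at least the second.

For part 3 we distinguish two cases.

(a) Suppose $v\notin A\cup B$. Then $\sigma_v$ has the same value $\varepsilon$ in all four configurations. With the convex function $\psi(t)=\varphi_\varepsilon(\varepsilon t)$, we need
$$\psi(u_1\wedge u_2-g_1\wedge g_2)+\psi(u_1\vee u_2-g_1\vee g_2)\le\psi(u_1-g_1)+\psi(u_2-g_2).$$
If the two pairs are ordered in the same way, this is an equality. Otherwise we may assume $u_1\le u_2$ and $g_1\ge g_2$. Then $u_1-g_2$ and $u_2-g_1$ lie between $u_1-g_1$ and $u_2-g_2$ and have the same sum as these two numbers. The inequality follows from convexity.

(b) Suppose $v\in A$; the case $v\in B$ is symmetric. The spin at $v$ is plus in $\sigma^{+-},\sigma^{++}$ and minus in $\sigma^{-+},\sigma^{--}$. Since $g$ is a midpoint, $u_1\ge g_1$ and $u_2\le g_2$. Therefore
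$$g_1\wedge g_2-u_1\wedge u_2\le\max_i(g_i-u_i)=g_2-u_2,$$
$$u_1\vee u_2-g_1\vee g_2\le\max_i(u_i-g_i)=u_1-g_1.$$
Apply $\varphi_-$ to the first line and $\varphi_+$ to the second, and add. $\square$

### 4.4 Proof of Theorem 2.1

We first record an elementary bound. Suppose $\nabla_vG\le0$, and set $a=(F-G)^+(\sigma^{v,+})$ and $b=(G-F)^+(\sigma^{v,-})$. Then
$$(\nabla_vF)^+\le a+b.\tag{2}$$

It suffices to raise one coupling $J_{xy}$ at a time. By continuity we may assume $\kappa>0$. Write $M=M_h$ and $C=C_J(h,\kappa)$. The function $u=\int_0^\infty e^{-\kappa t}P_tM\,dt$ is increasing and solves $(\kappa-L)u=M$. Hence
$$C=\langle M,u\rangle=\kappa\mu(u^2)+\mathcal E(u,u).$$

We claim that for every $F$ and all functions $G_v$ with $\nabla_vG_v\le0$,
$$\mu\Big(2MF-\kappa F^2-\sum_v\big[(\sigma_v(F-G_v))^+\big]^2\Big)\le C.\tag{3}$$
Indeed, since $\nabla_vu\ge0$,
$$2\langle M,F\rangle=2\kappa\langle u,F\rangle+2\mathcal E(u,F)\le C+\kappa\mu(F^2)+\sum_v\mu\big(p_vq_v[(\nabla_vF)^+]^2\big).$$
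By (2),
$$p_vq_v[(\nabla_vF)^+]^2\le p_vq_v(a+b)^2\le p_va^2+q_vb^2.$$
The last expression is $E_v$ applied to $[(\sigma_v(F-G_v))^+]^2$, which proves (3).

Since $u$ and $p_v$ are increasing, $g_v=E_vu$ is a $v$-midpoint of $u$. The function
$$X=2Mu-\kappa u^2-\sum_v(u-g_v)^2$$
has $\mu(X)=C$. By Lemma 3.2 we may apply (3) with $F=Ru$ and $G_v=Rg_v$. Average over $(\tau,\omega)$ and use Proposition 3.3 with $\varphi_\pm(t)=(t^+)^2$. This gives
$$\mu(X\mid Q)\le C=\mu(X).$$

Let $J'$ be obtained by raising $J_{xy}$. By (1), $\mu_{J'}(X)\ge C$. On the other hand, inequality (3) for $J'$, applied to the same functions $F=u$ and $G_v=g_v$, gives $\mu_{J'}(X)\le C_{J'}(h,\kappa)$. $\square$

### 4.5 Proof of Proposition 3.4

Write $M=M_h$ and $K=K_h(J)$. Every increasing function is a constant plus a nonnegative combination of indicators of increasing sets. The numerator and denominator defining $K$ are linear and vanish on constants. So the supremum is attained at such an indicator, and $K<\infty$. Taking $u=M$ shows that $K>0$.

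Let $\phi(t)=\min\{t^+,1\}$ and $\Phi(t)=\int_0^t\phi$, so that $\Phi(t)\ge t^+-\frac12$. For $\kappa>0$, let $u$ be the minimizer of the strictly convex, coercive functional
$$\mathcal I(u)=K\sum_vh_v\,\mu\big(p_vq_v\Phi(\nabla_vu)\big)+\frac\kappa2\mu(u^2)-\langle M,u\rangle.$$
Its first-order condition reads
$$\langle M-\kappa u,F\rangle=K\sum_vh_v\,\mu\big(p_vq_v\,\phi(\nabla_vu)\,\nabla_vF\big)\quad\text{for all }F.\tag{4}$$
Equivalently, $M=\kappa u+K\sum_vh_vS_v$ pointwise, where
$$S_v=\begin{cases}q_v\,\phi(\nabla_vu)&\text{if }\sigma_v=+1,\\-p_v\,\phi(\nabla_vu)&\text{if }\sigma_v=-1.\end{cases}$$

We claim that $u$ is increasing. If not, choose $\sigma\le\sigma'$ maximizing $m=u(\sigma)-u(\sigma')$, so that $m>0$. We check that $S_v(\sigma)\ge S_v(\sigma')$ for every $v$.

- If $\sigma_v=\sigma'_v=-1$, comparison with the pair $(\sigma^{v,+},(\sigma')^{v,+})$ gives $\nabla_vu(\sigma)\le\nabla_vu(\sigma')$. Also $p_v(\sigma)\le p_v(\sigma')$.
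- If $\sigma_v=\sigma'_v=+1$, comparison with $(\sigma^{v,-},(\sigma')^{v,-})$ gives $\nabla_vu(\sigma)\ge\nabla_vu(\sigma')$. Also $q_v(\sigma)\ge q_v(\sigma')$.
- If $\sigma_v<\sigma'_v$, comparison with $(\sigma^{v,+},\sigma')$ and with $(\sigma,(\sigma')^{v,-})$ shows that both gradients are nonpositive. So $S_v(\sigma)=S_v(\sigma')=0$.

Hence $M(\sigma)-M(\sigma')\ge\kappa m>0$, which is impossible because $M$ is increasing. This proves the claim.

The definition of $K$ now gives $\langle M,u\rangle\le K\mathcal B(u)$. Since $p_vq_v\le\frac14$,
$$0=\mathcal I(0)\ge\mathcal I(u)\ge\frac\kappa2\mu(u^2)-\frac K8\sum_vh_v.$$
Thus $\mu((\kappa u)^2)\to0$ as $\kappa\downarrow0$. The right-hand side of (4) is at most $K\mathcal B(F)$, because $0\le\phi\le1$. Letting $\kappa\downarrow0$ in (4) completes the proof. $\square$

### 4.6 Proof of Theorem 2.2

Write again $M=M_h$ and $K=K_h(J)$.

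*Monotonicity.* For $s\in(0,1)$ let $\varphi^s_+(t)=2(1-s)t^+$ and $\varphi^s_-(t)=2st^+$. Consider a function $F$ and a family $G=(G_{v,s})$, piecewise constant in $s$, with $\nabla_vG_{v,s}\le0$. Define the function
$$W(F,G)=\sum_vh_v\int_0^1\varphi^s_{\sigma_v}\big(\sigma_v(F-G_{v,s})\big)\,ds.$$
In the notation of (2), applying $E_v$ to the integrand gives
$$2p_v(1-s)a+2q_vsb\ge2\min\{p_v(1-s),q_vs\}\,(\nabla_vF)^+.\tag{5}$$
Since $\int_0^12\min\{p(1-s),qs\}\,ds=pq$ when $p+q=1$, we obtain
$$\mathcal B(F)\le\mu(W(F,G)).\tag{6}$$
This holds for every choice of couplings.

Let $u$ attain the supremum defining $K$, and set
$$g_{v,s}(\sigma)=\begin{cases}u(\sigma^{v,+})&\text{if }s\le p_v(\sigma),\\u(\sigma^{v,-})&\text{otherwise.}\end{cases}$$
Each $g_{v,s}$ is a $v$-midpoint of $u$. Equality holds in (5) for the pair $(u,g)$, because $q_vs\le p_v(1-s)$ exactly when $s\le p_v$. Hence $X=Mu-K\,W(u,g)$ has $\mu(X)=0$.

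Apply Proposition 3.3, then Lemma 3.2 together with (6), and finally Proposition 3.4:
$$\mu(X\mid Q)\le\mathbb E\,\mu\big(M\,Ru-K\,W(Ru,Rg)\big)\le\mathbb E\big[\langle M,Ru\rangle-K\mathcal B(Ru)\big]\le0.$$

Let $J'$ be obtained by raising $J_{xy}$. By (1), and by (6) for $J'$,
$$\mu_{J'}(Mu)\ge K\,\mu_{J'}(W(u,g))\ge K\,\mathcal E_{J'}(M,u).$$
Since $u$ is increasing and nonconstant, $K_h(J')\ge K$.

*Lower bound on $K_h$.* Let $\oplus$ be the all-plus configuration. The density $\rho_t=P_t\mathbf 1_{\{\oplus\}}/\mu(\oplus)$ of the chain started at $\oplus$ is increasing. Hence $m(t)=\langle M,\rho_t\rangle$ satisfies
$$m'(t)=-\mathcal E(M,\rho_t)\le-m(t)/K.$$
In the order-preserving coupling, all chains agree once the two extreme chains do. By spin-flip symmetry, the expected difference of $M$ between the extreme chains is $2m(t)$. This difference is at least $\min_vh_v$ whenever they disagree. Therefore
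$$\bar d_J(t)\le\frac{2m(t)}{\min_vh_v}\le\frac{\sum_vh_v}{\min_vh_v}\,e^{-t/K}.\tag{7}$$
Letting $t\to\infty$ gives $t_{\rm rel}(J)\le K$.

*Upper bound on $K_{\mathbf 1}$.* Let $h=\mathbf 1$, and let $u=\mathbf 1_D$ attain the supremum. The range of $M$ has length $n$, and $\nabla_vu\in\{0,1\}$. Thus
$$\langle M,u\rangle=\mathrm{Var}_\mu(u)\big(\mu(M\mid D)-\mu(M\mid D^c)\big)\le n\,t_{\rm rel}(J)\,\mathcal E(u,u)=n\,t_{\rm rel}(J)\,\mathcal E(M,u).$$

For $J\le J'$ we conclude that
$$t_{\rm rel}(J)\le K_{\mathbf 1}(J)\le K_{\mathbf 1}(J')\le n\,t_{\rm rel}(J').$$
The bound on $\bar d_J$ follows from (7). $\square$

## 5 Relaxation times on trees

This section proves Theorem 2.3. We reveal the spins recursively and bound the variance gained at each step in terms of $T(J)$. Variance decompositions along a tree are also used in [9].

### 5.1 Revealing one spin

For $U\subseteq V$ put
$$\mathcal V_U(f)=\mu\big(\mathrm{Var}(f\mid\sigma_{V\setminus U})\big),\qquad\mathcal E_U(f)=\sum_{v\in U}\mu\big((f-E_vf)^2\big).$$
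The next lemma holds on any graph.

**Lemma 5.1 (Cost of one step).** *Let $c\in U$ and suppose that $\sum_{u\in U,\,v\notin U}J_{uv}\le\gamma$. Then*
$$\mathcal V_U(f)-\mathcal V_{U\setminus\{c\}}(f)\le e^{10\gamma}\,T(J)\,\mathcal E_U(f).$$

*Proof.* Fix the spins outside $U$, and let $\nu$ be the conditional law on $U$. Let $\pi$ be the zero-field Gibbs measure on $U$ with the couplings of $J$ inside $U$. Then $\nu=\rho\pi$, where
$$\rho=\frac{e^{k\cdot\sigma}}{\pi(e^{k\cdot\sigma})},\qquad\sum_{v\in U}|k_v|\le\gamma.$$
Since $1\le\pi(e^{k\cdot\sigma})\le e^\gamma$, we have $e^{-2\gamma}\le\rho\le e^\gamma$.

A variance is an infimum of integrals of squares. So is the term for $v$ in a heat-bath Dirichlet form, with the infimum taken over functions not depending on $\sigma_v$. Writing $\mathcal E^\pi,\mathcal E^\nu$ for the two Dirichlet forms on $U$, we therefore have
$$\mathrm{Var}_\nu(\sigma_c)\ge e^{-2\gamma},\qquad\mathcal E^\pi(f,f)\le e^{2\gamma}\mathcal E^\nu(f,f).\tag{8}$$

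Let $g=\rho\cdot(\sigma_c-\nu(\sigma_c))$. Then $\pi(g)=0$ and $\mathrm{Cov}_\nu(f,\sigma_c)=\pi(fg)$. From $|\nabla_v\rho|\le2|k_v|e^\gamma$ we get $|\nabla_vg|\le2a_v$, where
$$a_v=e^\gamma\big(2|k_v|+\mathbf 1\{v=c\}\big).$$
So, with $N=\sum_va_v\sigma_v$, both $N+g$ and $N-g$ are increasing and have mean zero under $\pi$.

Let $\mathcal G=\int_0^\infty P^\pi_t\,dt$ act on mean-zero functions. This operator is symmetric and positive definite, and it maps increasing functions to increasing functions. The FKG inequality gives $\pi((N+g)\,\mathcal G(N-g))\ge0$. Hence
$$\pi(g\,\mathcal Gg)\le\pi(N\mathcal GN)\le\Big(\sum_va_v\Big)^2\max_{v\in U}\pi(\sigma_v\mathcal G\sigma_v)\le e^{2\gamma}(1+2\gamma)^2\,T(J).$$
The last step uses Theorem 2.1, since the $\pi$-dynamics arises by setting to zero all couplings not inside $U$.

By Cauchy–Schwarz, $\pi(fg)^2\le\pi(g\,\mathcal Gg)\,\mathcal E^\pi(f,f)$. Together with (8), this gives
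$$\mathrm{Var}_\nu\big(\nu(f\mid\sigma_c)\big)=\frac{\mathrm{Cov}_\nu(f,\sigma_c)^2}{\mathrm{Var}_\nu(\sigma_c)}\le e^{6\gamma}(1+2\gamma)^2\,T(J)\,\mathcal E^\nu(f,f).$$
Now average over the spins outside $U$. The left-hand side becomes $\mathcal V_U(f)-\mathcal V_{U\setminus\{c\}}(f)$, and $\mathcal E^\nu(f,f)$ becomes $\mathcal E_U(f)$. Finally, $(1+2\gamma)^2\le e^{4\gamma}$. $\square$

### 5.2 Proof of Theorem 2.3

Each $\sigma_v$ has mean zero and variance one, so $T(J)\le t_{\rm rel}(J)$ on any graph.

For the upper bound we split the tree recursively into connected *pieces*, each joined to its complement by at most three edges. Generation zero consists of the single piece $V$. From a piece $U$ we remove one vertex $c$, and the components of $U\setminus\{c\}$ become pieces of the next generation. The vertex $c$ is chosen as follows.

(a) If $U$ has at most two boundary edges, $c$ is a centroid of $U$. Each new piece has at most $|U|/2$ vertices and at most three boundary edges.

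(b) If $U$ has three boundary edges, $c$ is the median of their three endpoints in $U$, that is, the vertex lying on all three paths between them. Each new piece meets at most one of the old boundary edges, so it has at most two boundary edges.

Step (b) never occurs twice in a row along a line of descent. Hence there are at most $2(1+\log_2n)$ nonempty generations.

Let $U_1,\dots,U_r$ be the components of $U\setminus\{c\}$. Their spins are independent given all the other spins. Tensorization of the variance gives $\mathcal V_{U\setminus\{c\}}(f)\le\sum_i\mathcal V_{U_i}(f)$. Lemma 5.1 with $\gamma=3\beta$ then yields
$$\mathcal V_U(f)\le e^{30\beta}\,T(J)\,\mathcal E_U(f)+\sum_i\mathcal V_{U_i}(f).$$
The pieces of one generation are disjoint, so their terms $\mathcal E_U(f)$ sum to at most $\mathcal E(f,f)$. Summing over generations, we obtain
$$\mathrm{Var}_\mu(f)\le c_{\beta,n}\,T(J)\,\mathcal E(f,f).$$
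This proves part 1.

By Theorem 2.1, $T(J)\le T(J')\le t_{\rm rel}(J')$ for every $J'\ge J$, which proves part 2.

For part 3, let $t_r(\beta)$ be the relaxation time on the $b$-ary tree of depth $r$, which has $n_r$ vertices. For $\beta\le\beta'$, part 2 gives
$$\frac{\log t_r(\beta)}{\log n_r}\le\frac{\log t_r(\beta')}{\log n_r}+\frac{\log c_{\beta,n_r}}{\log n_r}.$$
The last term tends to zero. The limit $z_b(\beta)=\lim_r\log t_r(\beta)/\log n_r$ exists for every $\beta$ by [2], so $z_b(\beta)\le z_b(\beta')$. $\square$

## 6 Conclusions

We have used a superposition, resembling the reduction algorithm of [11], at positive temperature and obtained two exact monotonicity theorems for Glauber dynamics on arbitrary graphs. They imply that the dynamical exponent of the regular tree is monotone, as asked in [2]. They also imply that polynomial mixing and exponential relaxation rates are monotone on every sequence of graphs.

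Peres' conjecture with factor one remains open. Our argument applies to variational problems whose source is linear in the spins, because Proposition 3.3(2) uses the additivity of $M_h$ over the two droplets. The spectral gap corresponds to taking the slowest eigenfunction as the source, and in general that function is not linear.
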